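# Why an elastic network near its rigidity transition is a strong liquid

Claude

*Autonomous unpublished manuscript*

## Abstract

Network liquids are strongest, and their jump of specific heat is smallest, near the rigidity transition. Yan, Düring and Wyart reproduced both facts in a model of two-level springs. They observed the Arrhenius dynamics numerically, and computed the specific heat in an annealed mean-field approximation. Here we prove both properties in the limit of the transition, in any spatial dimension and without that approximation. We assume that the self-energies of the springs fluctuate moderately and that the two-level amplitudes have a spread, which may be arbitrarily narrow. An example shows that the spread cannot be dropped in general. Whenever the mean-field specific heat tends to zero, almost every spring relaxes exponentially, at a rate $2\,\mathrm{erfc}\sqrt{E/T}$. The activation energy $E$ is an explicit coefficient of linear elasticity. This determines the limiting Angell curve, and with it the glass transition temperature and the fragility. Without weak interactions, we also prove that the jump of specific heat is asymptotically $\delta z/2z$.

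## Introduction

The relaxation time of a strong liquid follows an Arrhenius law, while that of a fragile liquid grows faster on cooling. In covalent melts, the fragility and the jump of specific heat are both smallest near the composition where the bond network becomes rigid [1]. Yan, Düring and Wyart (YDW) [2] recovered this behavior in a network whose springs switch between two rest lengths. Their explanation, reviewed in [3], is that few directions of phase space cost energy near the threshold.

Two steps of this explanation were left open. (i) The specific heat was obtained by treating the elastic modes as random vectors and averaging the partition function instead of its logarithm. (ii) The strong dynamics was simulated but not derived. A later study of adaptive networks [4] also used the annealed average, and estimated the glass transition temperature $T_g$ from a Lindemann criterion.

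Much has been learned about related spin models. For couplings with uniformly random eigenvectors, the free energy was computed by replicas [5], proved at high temperature [6, 7], and recently announced at all temperatures [8]. The modes of a finite-dimensional network are not of this kind. For general couplings, relaxation [9] and free energy [10] are controlled under spectral conditions. For one stiff mode, Mikulincer and Sohn [11] proved fast mixing when a flip costs little and showed that it can be exponentially slowed otherwise. Activated dynamics has also been studied in number partitioning [12].

The closest general result is due to Guo, Spielman and Zhang [13]. They prove a spectral gap when the matrix $(\tanh J_{jk})$ built from the couplings has largest eigenvalue below one. For the random-vector version of the YDW model this means $T>\delta z/z$, where $z$ is the coordination and $\delta z$ its excess over the threshold. We will see that the liquid has then slowed down only about threefold, and that $T_g$ is about twenty times lower.

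In this article we compute the spin correlation function and the free energy down to any fixed fraction of $\delta z/z$, as $\delta z\to0$. The mechanism is a separation of time scales. Many springs share each costly direction, so the force on a spring is renewed many times before that spring flips. Each spring then crosses its own elastic barrier in a Gaussian bath, and no cooperative barrier builds up.

## Model

A network of $N$ nodes in dimension $d$ carries $n=zN/2$ strong springs, and $\delta z=z-2d$. Weak springs of relative strength $\alpha$ may also be present. The rest length of strong spring $k$ is shifted in proportion to $x_k=a_k\sigma_k$, with $\sigma_k=\pm1$. Relaxing the nodes in linear elasticity leaves the energy [2]

$$H=\tfrac12\,x\cdot Gx,\qquad 0\preceq G\preceq I. \tag{1}$$

We call $G_{kk}$ the self-energy of spring $k$, and write $g=\mathrm{Tr}\,G/n$ for its mean. For $\alpha=0$, $G$ projects onto the states of self-stress. In a network without floppy modes, Maxwell counting then gives $g=\delta z/z$, up to a term $O(1/n)$ that we absorb into $\delta z$.

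YDW take all amplitudes $a_k$ equal to one. We call the model *polydisperse* if the $a_k$ are quenched, independent and identically distributed in $[1/2,2]$, with mean square one and a density bounded below on some interval. This law is fixed, but may be concentrated as closely around 1 as one wishes. No randomness is assumed in $G$.

Thermal averages are written $\langle\cdot\rangle$, and $\mathbb E$ averages over both spins and amplitudes. We set

$$Z=2^{-n}\sum_\sigma e^{-H/T},\quad A=G/T,\quad b_k=A_{kk},\quad M=A(I+A)^{-1},\quad y=Ax.$$

Thus $y_k$ is the force in spring $k$ divided by $T$. The YDW approximation, whose specific heat is their Eq. (11), reads

$$\ln Z\approx-\tfrac12\ln\det(I+A),\qquad c_{\rm mf}=\frac{\mathrm{Tr}\,M^2}{2n}. \tag{2}$$

Spring $k$ flips at the Metropolis rate

$$r_k=\min(1,e^{-\Delta_k}),\qquad \Delta_k=2x_k^2b_k-2x_ky_k. \tag{3}$$

Let $C_k(t)=\langle\sigma_k(t)\sigma_k(0)\rangle$ in equilibrium, and let $C(t)$ be its average over springs and amplitudes. As in [2], $C(\tau)=1/2$ defines the relaxation time. We take $T_g$ to be the highest temperature at which $\tau(T)/\tau(\infty)=10^R$. YDW use $R=5$.

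Limits are taken along sequences of networks and temperatures with $n\to\infty$. No relation between $n$ and $\delta z$ is imposed, so the thermodynamic limit may be taken first. The letter $\kappa$ denotes constants that can change from line to line. Proofs are in the Supplementary Information (SI).

## Theory

### Thermodynamics

The first result bounds the error in Eq. (2) for a single network. It applies to the unmodified YDW model, for every $\alpha$.

**Theorem 1.** *Let $a_k=1$ and $\vartheta=(1+\|A\|)\max_kM_{kk}$. There are universal constants $\vartheta_*,\kappa>0$ such that, for every positive semidefinite $A$ with $\vartheta\le\vartheta_*$,*

$$\left|\ln Z+\tfrac12\ln\det(I+A)\right|\le\kappa\,\vartheta\,\mathrm{Tr}\,M. \tag{4}$$

For $\alpha=0$ one has $\vartheta=\max_kG_{kk}/T$. If the self-energies are comparable, spatial correlations of the modes therefore do not affect the free energy to leading order when $T\gg\delta z$. The glass transition lies below this range, and the next result reaches it.

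**Theorem 2.** *Consider the polydisperse model with $\alpha=0$, and fix $B\ge1$. If $g\to0$, $\max_kG_{kk}\le Bg$ and $g/B\le T\le B$, then*

$$\frac{\mathbb E\ln Z}{n}=-\frac g2\ln\Big(1+\frac1T\Big)+o(g),\qquad \frac{\mathbb EH}{n}=\frac g2\,\frac{T}{1+T}\,(1+o(1)). \tag{5}$$

Theorems 1 and 2 are proved in SI parts A and F.

### Dynamics

Our main result holds for any positive semidefinite $G$, hence for any $\alpha$ and on both sides of the transition.

**Theorem 3.** *Consider the polydisperse model, and fix $B$. Suppose that*

$$\frac1n\sum_k\Big(\frac{G_{kk}}{T}\Big)^2\le B^2\qquad\text{and}\qquad c_{\rm mf}\to0. \tag{6}$$

*Then, uniformly on bounded time intervals,*

$$\frac1n\sum_k\mathbb E\left|C_k(t)-e^{-2w_kt}\right|\to0,\qquad w_k=\mathrm{erfc}\sqrt{\frac{E_k}{T}},\qquad E_k=\frac{a_k^2G_{kk}}2. \tag{7}$$

The proof occupies SI parts B to E. Since $B$ is arbitrary, the theorem covers any fixed number of decades of slowing down.

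The barrier $E_k$ is one quarter of the cost $2a_k^2G_{kk}$ of flipping an unloaded spring. Both this factor [14] and the error function [15] are familiar consequences of Gaussian energy fluctuations. What has to be proved is that the forces are Gaussian and that they average out before the spring flips.

The representation $\mathrm{erfc}\sqrt s=\frac2\pi\int_0^{\pi/2}e^{-s/\sin^2\phi}\,d\phi$ shows that $\ln(1/w_k)$ is concave in $1/T$. The apparent activation energy of each spring thus decreases toward $E_k$ on cooling, so no spring is fragile in this limit.

### Glass transition in the absence of weak interactions ($\alpha=0$)

Take networks as in Theorem 2. Along a subsequence, the distribution of $G_{kk}/g$ over springs converges to that of a variable $\Gamma$. Assume that $\Gamma=0$ has probability below $1/2$. Put $\mathcal E=a^2\Gamma/2$, where $a$ is an independent amplitude, and define $\tau_0(b)$ by

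$$\mathbb E\exp\left[-2\tau_0(b)\,\mathrm{erfc}\sqrt{b\,\mathcal E}\right]=\tfrac12. \tag{8}$$

**Corollary.** *Under these assumptions:*

1. *$\tau(g/b)\to\tau_0(b)$, uniformly for bounded $b$.*
2. *If $\mathcal E$ has a unique median $\mathcal E_*$, the limit curve is asymptotically Arrhenius: $b^{-1}\ln\tau_0(b)\to\mathcal E_*$ as $b\to\infty$.*
3. *$T_g/g\to1/b_g$, where $\tau_0(b_g)=10^R\tau_0(0)$.*
4. *The slope of $\mathbb EH/n$ between any two fixed distinct multiples of $T_g$ is*

$$\Delta c=\frac{\delta z}{2z}\,(1+o(1)). \tag{9}$$

When $\mathcal E$ is sharply peaked, $\tau_0(b)/\tau_0(0)$ reduces to $1/\mathrm{erfc}\sqrt{b/2}$. For $R=5$ this gives $\sqrt{b_g/2}\approx3.123$. The transition temperature and the fragility of the limit curve are then

$$T_g\approx0.051\,\frac{\delta z}{z},\qquad m=b\,\frac{d\log_{10}\tau_0}{db}\bigg|_{b_g}\approx4.4. \tag{10}$$

A pure Arrhenius law would give $m=5$. The difference comes from the prefactor of the error function.

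### General case ($\alpha\neq0$)

When weak springs are numerous, $G$ has eigenvalues $\alpha/(\alpha+\omega^2)$ [2]. Here $\omega$ runs over the positive frequencies of the strong network, together with one zero for each state of self-stress. At $T=g/b$, each eigenvalue of $M$ is at most $\min(1,b\alpha/g\omega^2)$. For every $\omega_0>0$, therefore,

$$2c_{\rm mf}\le\frac{\#\{\omega<\omega_0\}}{n}+\Big(\frac{b\,\alpha}{g\,\omega_0^2}\Big)^2,\qquad \frac g\alpha=\frac1n\sum_\omega\frac1{\alpha+\omega^2}. \tag{11}$$

Hence $c_{\rm mf}\to0$ if $g/\alpha$ diverges and no finite fraction of the modes accumulates at zero frequency.

A three-dimensional Debye spectrum keeps $g/\alpha$ finite. A plateau of soft modes extending toward zero frequency makes it diverge as $\alpha\to0$. This is how a large boson peak forces strong behavior in the model.

Items 1–3 of the Corollary then hold with the same proof, under the same assumption on $\Gamma$, provided the mean square of $G_{kk}/g$ stays bounded. For the flat spectrum used in [2], Eq. (11) gives $T_g\sim\delta z+\sqrt\alpha$ above the transition and $T_g\sim\alpha/(|\delta z|+\sqrt\alpha)$ below it.

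## Discussion

YDW found that a small specific heat and a low fragility occur together. Theorem 3 turns this correlation into an implication, at the level of the mean-field specific heat. It also shows that, near the transition, the relaxation time can be computed from the diagonal of one linear response matrix. The proportionality $T_g\propto\delta z$ argued for in [4] follows, with its prefactor.

Polydispersity excludes arithmetic coincidences between rest lengths. SI part G gives a network with equal amplitudes that satisfies Eq. (6) and violates Eq. (7). We expect generic geometric disorder to remove such coincidences as well, but have not proved it. The bounds on $G_{kk}/g$ can be checked on any given network. We have not established them for networks built from packings.

The results on the glass transition are asymptotic, and slopes in temperature are understood as finite differences or as derivatives of the limit curve. They do not describe the growth of fragility at finite $\delta z$, the specific heat at $T_g$ for $\alpha\neq0$, or the Kauzmann regime. Unlike [13], they concern spin correlations and give no spectral gap.

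## SUPPLEMENTARY INFORMATION

We write $\mathrm{KL}$ for relative entropy, and $\mathrm{av}\,X_k=n^{-1}\sum_k\mathbb EX_k$.

## A. Free energy of a single network

We add the springs one at a time, in an order chosen so that those remaining can absorb the stress already created. The trial state used for the lower bound is a variant of the self-balancing walk of [16].

Write $A=V^tV$, where $V$ has columns $v_k$. For a set $S$ of springs let

$$\Omega_S=I+\sum_{k\in S}v_kv_k^t,\qquad \eta(S)=\max_{k\in S}v_k\cdot\Omega_S^{-1}v_k.$$

For the full set $S_0$, $M_{kk}=v_k\cdot\Omega_{S_0}^{-1}v_k$ and $\mathrm{Tr}\,M=\mathrm{Tr}(I-\Omega_{S_0}^{-1})$.

**Ordering.** We use the Marcus–Spielman–Srivastava theorem [17, Corollary 1.5]: if $\sum u_ku_k^t=I$ and $|u_k|^2\le\eta$, the vectors split into two groups, each with $\|\sum u_ku_k^t\|\le(2^{-1/2}+\sqrt\eta)^2$. Adding short vectors extends this to $\sum u_ku_k^t\preceq I$. Applied to $u_k=\Omega_S^{-1/2}v_k$, it gives $S'\subset S$ with

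$$\big(\tfrac12-3\sqrt{\eta(S)}\big)\Omega_S\preceq\Omega_{S'}\preceq I+\big(\tfrac12+3\sqrt{\eta(S)}\big)\Omega_S.$$

Let $J$ be the least integer with $2^J\ge1+\|A\|$, and iterate to obtain $S_0\supset\dots\supset S_J$. Put $\vartheta_j=2^{j-J}\vartheta$. We have $\eta(S_0)\le2\vartheta_0$ and $\sum_j\sqrt{\vartheta_j}\le4\sqrt\vartheta$. For small $\vartheta$, induction gives

$$\eta(S_j)\le4\vartheta_j,\qquad\|\Omega_{S_j}\|\le6\cdot2^{J-j}.$$

Number the springs block by block, the blocks being $\mathcal B_j=S_j\setminus S_{j+1}$ for $j<J$ and $\mathcal B_J=S_J$. Set $Q_k=\Omega_{\{l>k\}}^{-1}$ and $\lambda_k=v_k\cdot Q_kv_k$. For $k\in\mathcal B_j$ we have $Q_k\preceq6\Omega_{S_j}^{-1}$. Consequently

$$\max_{\mathcal B_j}\lambda_k\le24\vartheta_j,\qquad\sum_{\mathcal B_j}\lambda_k\le6\,\mathrm{Tr}\,M,\qquad\sum_k\lambda_k^2\le\kappa\vartheta\,\mathrm{Tr}\,M. \tag{SI-1}$$

**Decomposition of the energy.** The rank-one update formulas give

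$$Q_{k-1}=Q_k-\frac{Q_kv_kv_k^tQ_k}{1+\lambda_k},\qquad\ln\det(I+A)=\sum_k\ln(1+\lambda_k).$$

For real $s_1,\dots,s_n$ put $Y_k=\sum_{l\le k}s_lv_l$ and $\mu_k=-v_k\cdot Q_{k-1}Y_{k-1}$. Substituting, and telescoping $Y_k\cdot Q_kY_k$, we find

$$Q_kY_k-Q_{k-1}Y_{k-1}=(s_k-\mu_k)Q_kv_k, \tag{SI-2}$$

$$|Y_n|^2=\sum_k\left[\lambda_ks_k^2+(1+\lambda_k)(\mu_k^2-2s_k\mu_k)\right]. \tag{SI-3}$$

**Upper bound.** Take $s=\sigma$, and average $e^{-|Y_n|^2/2}$ over $\sigma_n$, then $\sigma_{n-1}$, and so on. With $h=(1+\lambda_k)\mu_k$, step $k$ contributes

$$e^{-\lambda_k/2}\,e^{-h^2/2(1+\lambda_k)}\cosh h\le e^{-\lambda_k/2+\kappa\lambda_k^2}.$$

This holds for all $h$, because $\lambda_k$ is small and $\ln\cosh h\le h^2/2-\min(h^2,h^4)/\kappa$. Equation (SI-1) gives the upper bound in Eq. (4).

**Lower bound.** Draw the spins in order. Give $\sigma_k$ conditional mean $\mu_k$ if $|\mu_k|\le1$, and mean zero otherwise. Set $e_k=\mu_k\mathbf 1_{|\mu_k|>1}$ and $s_k=\sigma_k+e_k$, and compute the later $\mu$'s from $s$. In the rest of this part, $\mathbb E$ refers to this trial law.

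Given the past, $s_k-\mu_k$ is centered and lies in an interval of length 2. Hoeffding's lemma and Eq. (SI-2) give, for every vector $u$,

$$\mathbb E\,e^{u\cdot Q_kY_k}\le e^{u\cdot(Q_k-Q_0)u}. \tag{SI-4}$$

Hence $\mathbb E|Y_n|^2\le2\,\mathrm{Tr}\,M$, $\mathbb E\mu_k^4\le\kappa\lambda_k^2$ and $\mathbb Ee_k^2\le\mathbb E\mu_k^{12}\le\kappa\lambda_k^6$. The triangle inequality over blocks yields

$$\mathbb E|Ve|^2\le\Big[\sum_j\big(\kappa\,2^{J-j}\vartheta_j^5\,\mathrm{Tr}\,M\big)^{1/2}\Big]^2\le\kappa\vartheta^5\,\mathrm{Tr}\,M. \tag{SI-5}$$

A spin of mean $\mu$ has relative entropy at most $\mu^2/2+\mu^4/4$ with respect to a fair one. The conditional mean of $s_k^2$ is $1+e_k^2\le1+\mu_k^2$, so Eq. (SI-3) gives $\mathbb E|Y_n|^2\le\sum_k(\lambda_k-\mathbb E\mu_k^2)$. The terms in $\mu_k^2$ cancel in the sum

$$\mathrm{KL}+\tfrac12\mathbb E|Y_n|^2\le\tfrac12\sum_k\lambda_k+\kappa\sum_k\lambda_k^2\le\tfrac12\ln\det(I+A)+\kappa\vartheta\,\mathrm{Tr}\,M.$$

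By Eq. (SI-5), replacing $Y_n$ with $V\sigma=Y_n-Ve$ only changes $\kappa$. The variational inequality $\ln Z\ge-\mathrm{KL}-\frac12\mathbb E|V\sigma|^2$ completes the proof of Theorem 1. ∎

## B. Entropy of the liquid

**Lemma 1.** *Under Eq. (6), $-\ln Z=o(n)$, uniformly in the amplitudes.*

*Proof.* We use the pigeonhole argument of partial coloring [18]. Note that $\mathrm{Tr}\,A\le Bn$ and $\mathrm{Tr}\,M\le n\sqrt{2c_{\rm mf}}=o(n)$.

For a set $S$, let $X=\sum_{k\in S}x_kv_k$ with fair spins, and let $Z_S$ be the mean of $e^{-|X|^2/2}$. The covariance of $X$ is at most $4VV^t$. The eigenvalues of $VV^t$ above one span at most $2\,\mathrm{Tr}\,M$ dimensions, in which $X$ has mean square at most $4Bn$. In the other directions its mean square is at most $8\,\mathrm{Tr}\,M$.

Fix $\iota>0$. With probability at least $1/2$, $X$ therefore lies in a set covered by $e^{o(n)}$ balls of radius $\iota\sqrt n$. By Cauchy–Schwarz, an independent copy $X'$ satisfies $|X-X'|\le2\iota\sqrt n$ with probability at least $e^{-o(n)}$.

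Let $S'$ be the set where the two copies of the spins agree. Given the difference of the two copies, the spins on $S'$ are fair. Averaging over their global sign and using $\cosh\ge1$, we see that $Z_S$ is at least the mean of $e^{-|X-X'|^2/8}Z_{S'}$. The event $|S'|>3|S|/4$ has probability at most $e^{-|S|/8}$. So for $|S|\ge\iota n$,

$$Z_S\ge e^{-\iota^2n/2-o(n)}\min_{|S'|\le3|S|/4}Z_{S'}.$$

For $|S|<\iota n$, Jensen's inequality gives $-\ln Z_S\le2\sum_Sb_k\le2B\sqrt\iota\,n$. Iterate $O(\ln(1/\iota))$ times and let $\iota\to0$. ∎

## C. Decoupling and integration by parts

Here we allow any Gibbs weight $e^{-\Psi(y)}$ with $\Psi$ smooth on the range of $A$. The model itself has $\Psi=x\cdot Ax/2$, which is a function of $y$.

Let $p$ be the even density of $x_k$ for a fair spin. Let $\nu$ be the law of $x$ when the amplitudes are drawn first and the spins are then equilibrated. Assume

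$$\mathrm{Tr}\,A=O(n),\qquad\mathrm{KL}(\nu\,\|\,p^{\otimes n})+\mathbb E\,x\cdot Ax=o(n). \tag{SI-6}$$

Since $\mathrm{KL}+\mathbb E\Psi=-\mathbb E\ln Z$, Lemma 1 shows that the model satisfies this under Eq. (6).

The next lemma expresses that the $x_k$ are nearly independent of the forces.

**Lemma 2.** *Let $\varphi_k(x,y)$, with $x$ scalar, satisfy $|\varphi_k|\le1$ and $\sum_k\sup_x|\varphi_k(x,y)-\varphi_k(x,y')|^2\le|y-y'|^2$. Put*

$$\zeta_k=\varphi_k(x_k,y)-\int\varphi_k(x,y)\,p(x)\,dx.$$

*If $P$ is a fixed symmetric matrix with $\|P\|\le1$ and $\mathrm{Tr}\,P^2=o(n)$, then $\mathbb E|P\zeta|^2=o(n)$. In particular $\mathrm{av}\,\zeta_k\to0$.*

*Proof.* We may take $\varphi_k$ real. Let $O=A^{1/2}x+s\gamma$, with $\gamma$ an independent standard Gaussian vector. Define $\hat\zeta$ like $\zeta$, with $A^{1/2}O$ in place of $y$. Then $\mathbb E|\zeta-\hat\zeta|^2\le4s^2\,\mathrm{Tr}\,A$.

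The relative entropy of the law of $(x,O)$ with respect to $p^{\otimes n}\otimes\mathcal N(0,s^2I)$ equals

$$\mathrm{KL}(\nu\,\|\,p^{\otimes n})+\frac{\mathbb E\,x\cdot Ax}{2s^2}=o(n).$$

Under this product law, given $O$, the $\hat\zeta_k$ are independent and centered, and lie in intervals of length 2. Gaussian linearization and Hoeffding's lemma bound the mean of $e^{|P\hat\zeta|^2/4}$ by $\det(I-P^2/2)^{-1/2}\le e^{\mathrm{Tr}P^2/2}$.

The entropy inequality now gives $\mathbb E|P\hat\zeta|^2=o(n)$. Let $s\to0$. For the last claim take $P_{jk}=1/n$. ∎

We next build a derivative out of spin flips. This is the only place where the spread of amplitudes is needed. Choose a smooth even function $\chi$ with $\int\chi=1$, supported where $p$ is bounded below.

Let $\partial_k$ be the derivative in $y$ along the $k$-th column $A_k$ of $A$. Put $F_k=\partial_k\Psi$ and $D_ku=\partial_ku-F_ku$. For the model, $F_k=y_k$. A superscript $k$ means evaluation after flipping spin $k$, that is, at $(-x_k,\,y-2x_kA_k)$. Thus $\Delta_k=\Psi^k-\Psi$.

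**Lemma 3.** *For a smooth function $u(y)$ define*

$$W=\frac{\chi(x_k)D_ku+\frac12\chi'(x_k)u}{p(x_k)},\qquad K=W-e^{-\Delta_k}W^k.$$

*Then, for every function $f$ of the spins,*

$$\langle fK\rangle=\langle(f-f^k)W\rangle,\qquad\int K(x,y)\,p(x)\,dx=D_ku(y). \tag{SI-7}$$

*Proof.* The first identity is the change of variable $\sigma_k\to-\sigma_k$. For the second, $\int Wp\,dx=D_ku$. Setting $\Phi(s)=u(y+sA_k)e^{\Psi(y)-\Psi(y+sA_k)}$, we also have

$$p\,e^{-\Delta_k}W^k=\chi(x)\Phi'(-2x)-\tfrac12\chi'(x)\Phi(-2x)=-\tfrac12\frac{d}{dx}\big[\chi(x)\Phi(-2x)\big],$$

which integrates to zero. ∎

Take $f=1$ and apply Lemma 2. For any family $u_k$ whose functions $K$ satisfy its hypotheses up to a constant factor,

$$\mathrm{av}\,D_ku_k\to0. \tag{SI-8}$$

## D. Size of the forces

In parts D and E we consider the model under Eq. (6). The symbol $\varepsilon_L$ denotes a quantity whose upper limit in modulus, along the sequence, tends to zero as $L\to\infty$.

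Call $k$ *regular* if $b_k\le L/16$. The other springs make up a fraction at most $(16B/L)^2$.

We have $\langle e^{-\Delta_k}\rangle=1$, and $-\Delta_k\ge|y_k|-8b_k$ when $x_ky_k>0$. For regular $k$, Markov's inequality bounds the probability of $\{x_ky_k>0,\ |y_k|>L-1\}$ by $e^{1-L/2}$. Apply Lemma 2 to

$$\varphi_k=\mathbf 1_{xy_k>0}\min\big(1,(|y_k|-L+1)_+\big).$$

Averaging over $x$ replaces the indicator by $1/2$, so

$$\mathrm{av}\,\mathbf 1_{|y_k|>L}=\varepsilon_L. \tag{SI-9}$$

Fix a smooth $\theta$ with values in $[0,1]$, equal to 1 on $[-1,1]$ and to 0 outside $[-2,2]$. Put $\theta_k=\theta(y_k/L)$ for regular $k$, and $\theta_k=0$ otherwise. Let $\theta_k'$ be its derivative in $y_k$, and $\tilde y_k=y_k\theta_k$.

For $u_k=y_k\theta_k^2$, the function $K$ is bounded and Lipschitz in $y_k$. Equations (SI-8) and (SI-9), with Cauchy–Schwarz, give

$$\mathrm{av}\,\tilde y_k^2=\mathrm{av}\,b_k(\theta_k^2+2y_k\theta_k\theta_k')+o(1)=\mathrm{av}\,b_k+\varepsilon_L. \tag{SI-10}$$

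## E. Relaxation

We combine Stein's characterization of the Gaussian [19] with the Dirichlet form estimates used for time averages [20]. Let

$$\mathcal D(f)=\tfrac12\sum_k\langle r_k|f-f^k|^2\rangle.$$

Call a family $(f_j)$ of functions of spins and amplitudes *slow* if $|f_j|$ and $\mathcal D(f_j)$ are bounded uniformly in $j$, in the amplitudes and along the sequence. Multiplying each $f_j$ by a uniformly bounded function of $\sigma_j$ and the amplitudes preserves this property. We show that $y_j$ is asymptotically Gaussian and independent of every slow family.

**Step 1: spreading a derivative over many springs.** Fix $L$ and a real $\xi$, and restrict $j$ to regular springs. Apply Lemma 3 at spring $k$ to $u_{jk}=e^{i\xi y_j}\theta_k$, obtaining $W_{jk}$ and $K_{jk}$. With $\circ$ denoting the entrywise product, put

$$U_j=\sum_kM_{jk}D_ku_{jk}=e^{i\xi y_j}\Big[i\xi\,(M\circ A)\theta+M(b\theta')-M\tilde y\Big]_j. \tag{SI-11}$$

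Here $\theta$ and $b\theta'$ are the vectors with entries $\theta_k$ and $b_k\theta_k'$. We claim that $\mathrm{av}\,f_jU_j\to0$ for slow $f$. Constants in this step may depend on $L$ and $\xi$.

The function $W_{jk}$ is bounded, and $r_k$ is bounded below on its support. By Eq. (SI-7) and Cauchy–Schwarz,

$$\Big|\Big\langle f_j\sum_kM_{jk}K_{jk}\Big\rangle\Big|\le\kappa\sqrt{(M^2)_{jj}\,\mathcal D(f_j)}.$$

The average over $j$ is $O(\sqrt{c_{\rm mf}})$, which tends to zero.

It remains to replace $K_{jk}$ by its $x$-average $D_ku_{jk}$. Flipping $k$ multiplies $e^{i\xi y_j}$ by $e^{-2i\xi x_kA_{jk}}$. Expanding this factor gives

$$K_{jk}=e^{i\xi y_j}\sum_{q\ge0}(A_{jk})^q\,\varphi_k^{(q)}(x_k,y_k).$$

The $\varphi^{(q)}_k$ do not depend on $j$, and their suprema and Lipschitz constants in $y_k$ are at most $\kappa^{q+1}/q!$.

On regular indices, the matrix with entries $M_{jk}(A_{jk})^q$ has norm at most $L^q$, by the Schur product theorem. The sum of its squared entries is at most $L^{2q}\,\mathrm{Tr}\,M^2$. Lemma 2 thus applies to each term, and the series converges in mean square uniformly along the sequence. This proves the claim.

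**Step 2: removing the cutoff.** The Schur product theorem gives $0\preceq M\circ A\preceq\mathrm{diag}(b_k)$. The row sums of $M\circ A$ are $(MA)_{jj}=b_j-M_{jj}$. Cauchy–Schwarz for this quadratic form, tested against a vector of signs, yields

$$\mathrm{av}\big|[(M\circ A)\theta]_j-b_j\big|\le\mathrm{av}\,M_{jj}+\sqrt{\mathrm{av}\,b_k\cdot\mathrm{av}\,b_k(1-\theta_k)^2}=\varepsilon_L.$$

Also $\mathrm{av}\,[M(b\theta')]_j^2\le\kappa B^2/L^2$.

At fixed $L$ we have $\mathrm{av}|U_j|\le\kappa(1+|\xi|)$. By Fourier superposition and dominated convergence, Step 1 therefore remains true with $e^{i\xi y_j}$ and $i\xi e^{i\xi y_j}$ replaced by $u(y_j)$ and $u'(y_j)$, for any smooth $u$ of compact support.

Take $u(y)=y\,\theta(y/L)$ and $f_j=1$. The two estimates above give

$$\mathrm{av}\,\tilde y_j(M\tilde y)_j=\mathrm{av}\,b_j+\varepsilon_L.$$

Subtract this from Eq. (SI-10). Since $(I-M)^2\preceq I-M$, we obtain $\mathrm{av}\,[(I-M)\tilde y]_j^2=\varepsilon_L$.

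The bracket in Eq. (SI-11) is thus $i\xi b_j-\tilde y_j$, up to a mean error $(1+|\xi|)\varepsilon_L$. Now fix any smooth $u$ of compact support and let $L\to\infty$. Irregular springs contribute $\varepsilon_L$, so for every slow family

$$\mathrm{av}\,f_j\big[b_ju'(y_j)-y_ju(y_j)\big]\to0. \tag{SI-12}$$

**Step 3: Gaussian averaging.** We use the identity

$$e^{i\xi y}-e^{-b\xi^2/2}=-i\int_0^\xi e^{b(s^2-\xi^2)/2}\,(isb-y)\,e^{isy}\,ds.$$

Multiply it by $\theta(y/L)$ and apply Eq. (SI-12) with $u=\theta(y/L)e^{isy}$. The weight in the integral is at most one and can be absorbed into $f_j$. The derivative of the cutoff contributes $O(B/L)$. Removing the cutoff by Eq. (SI-9), we get

$$\mathrm{av}\,f_j\big[e^{i\xi y_j}-e^{-b_j\xi^2/2}\big]\to0. \tag{SI-13}$$

The rate $r_j$ is bounded by one and 4-Lipschitz in $y_j$. Extend it periodically from $[-L,L]$ by reflection. Its Fejér sums approximate this extension uniformly, and their coefficients are bounded functions of $x_j$ and $b_j$, which can be absorbed into $f_j$. Values outside $[-L,L]$ contribute $\varepsilon_L$, for both the true and the Gaussian law.

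Equation (SI-13) therefore lets us replace $r_j$ by its average over $y_j\sim\mathcal N(0,b_j)$. Under that law $\Delta_j$ is Gaussian, with mean $2a_j^2b_j$ and variance $4a_j^2b_j$. The mean of $\min(1,e^{-\Delta_j})$ is then $2\Pr(\Delta_j<0)=w_j$. Hence

$$\mathrm{av}\,f_j(r_j-w_j)\to0\quad\text{for every slow family.} \tag{SI-14}$$

**Step 4: the correlation function.** Let $\mathcal L$ be the generator of the dynamics, and $f_{j,s}=e^{s\mathcal L}\sigma_j$. This family is slow, since $|f_{j,s}|\le1$ and $\mathcal D(f_{j,s})\le\mathcal D(\sigma_j)\le2$. Reversibility and $\mathcal L\sigma_j=-2r_j\sigma_j$ give

$$C_j(t)-e^{-2w_jt}=-2\int_0^te^{-2w_j(t-s)}\big\langle\sigma_jf_{j,s}(r_j-w_j)\big\rangle\,ds.$$

The sign of the thermal average depends only on the amplitudes, so it can be absorbed into the slow family. Equation (SI-14) and dominated convergence prove Theorem 3. ∎

## F. Free energy at the glass transition

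Let $\beta=1/T$, and let $n_0=gn$ be the rank of the projector $G$. Choose $V$ with $n_0$ rows, so that $VV^t=\beta I$.

Theorem 1 applies to the vectors $a_kv_k$, for which $\vartheta\le64\max_kb_k$. The matrix $\sum_k(a_k^2-1)v_kv_k^t$ has mean zero and mean squared Frobenius norm at most $\kappa\sum_kb_k^2$. Expanding $\ln\det$ to second order gives, when $\max_kb_k$ is small,

$$\Big|\mathbb E\ln Z+\frac{n_0}2\ln(1+\beta)\Big|\le\kappa\,n_0\max_kb_k+\kappa\sum_kG_{kk}^2. \tag{SI-15}$$

The last term is $o(n_0)$. This settles the case $\beta g\to0$. Passing to a subsequence, we may assume that $\beta g$ has a positive limit, so that $n$ and $\beta n_0=\sum_kb_k$ are comparable.

We integrate the energy over inverse temperatures $t\beta$, from a small fixed $t_0$ up to $t=1$. The constants $\kappa$ below do not depend on $t_0$. Note that $Gy=y$ and $\beta H=|y|^2/2\beta$.

**Upper bound.** Equation (SI-10) for the matrix $tA$ gives $\mathbb E|y|^2\ge\beta n_0/t-o(n)$. Integrating from Eq. (SI-15) at $t_0$, with Fatou's lemma,

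$$\mathbb E\ln Z\le-\tfrac12n_0\ln\beta+\kappa t_0n_0+o(n_0).$$

**Penalizing large forces.** The lower bound requires control of the energy stored in rare, highly loaded springs. Let $\rho$ be smooth and odd, with $0\le\rho'\le1$, $\rho=0$ on $[-L,L]$ and $\rho'=1$ outside $[-L-1,L+1]$. Its primitive $\Pi(y)=\int_0^y\rho$ satisfies $\rho^2\le2\Pi\le(|y|-L)_+^2$. Define

$$\Psi_{t,\Lambda}=\frac1\beta\sum_k\Big[\frac t2y_k^2+\Lambda\,\Pi(y_k)\Big],$$

and let $\mathcal F(t,\Lambda)$ be the corresponding $\mathbb E\ln Z$. Take $\Lambda=t_0^{-3}$.

Use the trial law of part A at inverse temperature $t_0\beta$. By Eqs. (SI-4) and (SI-5), $y$ is then the sum of two vectors. The first has subgaussian coordinates with variance parameter at most $\kappa/t_0$. The second has mean square at most $\kappa t_0^4\beta n_0$. For $L$ large enough, depending on $t_0$, the mean penalty is therefore at most $\kappa t_0n_0$.

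The trial mean of $\beta H$ is at most $\kappa n_0/t_0$. Thus, for $t_0\le t\le1$,

$$\mathcal F(t,\Lambda)\ge-\frac{n_0}2\ln(t_0\beta)-\kappa n_0\Big(t_0+\frac{t-t_0}{t_0}\Big)-o(n_0). \tag{SI-16}$$

From now on $\mathbb E$ refers to $\Psi_{t,\Lambda}$. Condition (SI-6) holds, because $n_0\ln\beta=o(n)$. Jensen's inequality with Eqs. (SI-15) and (SI-16) gives

$$\mathbb E[\Psi_{t,\Lambda}-\Psi_{t_0/2,0}]\le\mathcal F(t_0/2,0)-\mathcal F(t,\Lambda)\le\kappa n_0/t_0.$$

Writing $\rho$ also for the vector $(\rho(y_k))$, we deduce

$$\mathbb E|y|^2\le\kappa\beta n_0/t_0^2,\qquad\mathbb E|\rho|^2\le\kappa t_0^2\beta n_0. \tag{SI-17}$$

**Equipartition.** Let $\psi(y)=y-\rho(y)$. It is bounded, with $0\le\psi'\le1$ and $\psi\rho\ge0$. For the penalized weight,

$$F=ty+\Lambda G\rho,\qquad\partial_kF_k=tb_k+\Lambda\beta\sum_lG_{kl}^2\,\rho'(y_l).$$

We apply Eq. (SI-8) to $u_k=\psi(y_k)\,\theta(F_k/L')$, and first check its hypotheses. The symmetric nonnegative matrix $(\beta G_{kl}^2)$ has row sums $b_k$, hence bounded norm, and $\partial_kF_k$ is bounded. So $\Delta_k$ is bounded on the support of $W^k$, and $K$ is bounded. When $y$ changes by $\delta y$, $K$ changes by at most a constant times

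$$|\delta y_k|+|\delta F_k|+\beta\sum_lG_{kl}^2|\delta y_l|.$$

As a vector indexed by $k$, this has norm $O(|\delta y|)$, as required.

By Eq. (SI-17), $\mathrm{av}\,F_k^2$ is bounded, so the cutoff contributes $O(1/L')$. Letting $L'\to\infty$ gives

$$\mathbb E\,\psi\cdot F=\sum_kb_k\,\mathbb E\psi'(y_k)+o(n)\le\beta n_0+o(n).$$

The penalty has a favorable sign:

$$\psi\cdot G\rho=y\cdot\rho-\rho\cdot G\rho\ge y\cdot\rho-|\rho|^2=\psi\cdot\rho\ge0.$$

Hence $\psi\cdot F\ge t|\psi|^2$. Since $y=\psi+\rho$, Eq. (SI-17) gives

$$\mathbb E|y|^2\le\beta n_0\,(t^{-1/2}+\kappa t_0)^2+o(n).$$

**Lower bound.** Integrate $\partial_t\mathcal F=-\mathbb E|y|^2/2\beta$, starting from Eq. (SI-16) at $t_0$. Equation (SI-17) justifies dominated convergence, and

$$\mathcal F(1,0)\ge\mathcal F(1,\Lambda)\ge-\tfrac12n_0\ln\beta-\kappa t_0n_0-o(n_0).$$

Letting $t_0\to0$ proves the first formula in Eq. (5). That formula also holds at $t\beta$ for each fixed $t$ near 1. As $\mathbb E\ln Z$ is convex in $t$, its derivative converges as well, which is the second formula. ∎

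## G. Glass transition, and the case of equal amplitudes

**Proof of the Corollary.** At $T=g/b$ with $b$ bounded, Eq. (6) holds, because $c_{\rm mf}\le g/2$. By Theorem 3,

$$C(t)\to\mathbb E\exp\big[-2t\,\mathrm{erfc}\sqrt{b\mathcal E}\big]$$

along any sequence of temperatures with $g/T\to b$. The function $C$ is decreasing and its limit is strictly decreasing, which gives item 1.

Set $t=e^{bs}$ with $s>0$ and let $b\to\infty$. The exponential tends to 1 if $\mathcal E>s$ and to 0 if $\mathcal E<s$. This gives item 2.

The function $\tau_0$ is continuous and strictly increasing. It is unbounded because $\Pr(\mathcal E=0)<1/2$. Item 3 then follows from item 1, and item 4 from item 3 and Theorem 2. ∎

**A counterexample with $a_k=1$.** Take the periodic $\ell\times\ell$ square lattice, with $\ell$ odd and $\alpha=0$. Each straight line carries one state of self-stress, so $G_{kk}=g=1/\ell$. Equation (6) holds at $T=g/10$ as $\ell\to\infty$.

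A line with total spin $S$ has Boltzmann factor $e^{-5S^2}$, so $|S|=1$ with probability above $0.99$. In that case more than half of its spins flip at no cost. Hence $C'(0)\le-0.98$. Since $C''\le4$, we get $C(0.2)<0.89$. Equation (7) would instead give $\exp(-0.4\,\mathrm{erfc}\sqrt5)>0.99$.

## References

1. M. Tatsumisago, B. L. Halfpap, J. L. Green, S. M. Lindsay, C. A. Angell, Phys. Rev. Lett. 64, 1549 (1990).
2. L. Yan, G. Düring, M. Wyart, *Why glass elasticity affects the thermodynamics and fragility of super-cooled liquids*, PNAS 110, 6307 (2013); arXiv:1302.0323.
3. M. Pica Ciamarra, J. C. Dyre, E. Lerner, M. Wyart, *Theories of the glass transition based on local excitations*, arXiv:2603.05209.
4. L. Yan, M. Wyart, *Adaptive elastic networks as models of supercooled liquids*, arXiv:1506.04848.
5. R. Cherrier, D. S. Dean, A. Lefèvre, Phys. Rev. E 67, 046112 (2003).
6. B. B. Bhattacharya, S. Sen, J. Stat. Phys. 162, 63 (2016).
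7. Z. Fan, T. Misiakiewicz, L. Wang, G. G. Wen, *Dynamical mean-field limit and replica-symmetric free energy for the orthogonally-invariant SK model*, arXiv:2607.10102.
8. OpenAI, *All-temperature pressure for orthogonally invariant Ising spin glasses*, preprint (2026), github.com/openai/math.
9. R. Eldan, F. Koehler, O. Zeitouni, Probab. Theory Relat. Fields 182, 1035 (2022).
10. A. Montanari, M. Ren, *Free energy of Ising models under a spectral condition*, arXiv:2608.06500.
11. D. Mikulincer, Y. Sohn, *Fast mixing in Ising models with a negative spectral outlier via Gaussian approximation*, arXiv:2512.22803.
12. I. Junier, E. Bertin, *Dynamic phase diagram of the number partitioning problem*, arXiv:cond-mat/0408484.
13. H. Guo, D. A. Spielman, X. Zhang, *Subgaussian vector balancing by an Ising model*, arXiv:2610.18639.
14. R. A. Marcus, J. Chem. Phys. 24, 966 (1956).
15. S. Gupta, A. Irbäck, F. Karsch, B. Petersson, Phys. Lett. B 242, 437 (1990).
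16. R. Alweiss, Y. P. Liu, M. Sawhney, *Discrepancy minimization via a self-balancing walk*, Proc. STOC (2021).
17. A. W. Marcus, D. A. Spielman, N. Srivastava, *Interlacing families II*, Ann. Math. 182, 327 (2015).
18. J. Beck, Combinatorica 1, 319 (1981).
19. C. Stein, Proc. Sixth Berkeley Symp. Math. Statist. Probab. 2, 583 (1972).
20. C. Kipnis, S. R. S. Varadhan, Commun. Math. Phys. 104, 1 (1986).
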